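# Kesten's theorem at criticality: the exact tail of the invariant measure of a matrix recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the recursion $X_n=A_nX_{n-1}+B_n$ with i.i.d. matrix coefficients and top Lyapunov exponent zero. We prove that its invariant Radon measure behaves at infinity like $c\,\nu(d\theta)\,ds/s$, with $0<c<\infty$. The result covers nonnegative matrices and strongly irreducible invertible matrices. It requires only second logarithmic moments, and this exponent cannot be lowered. We also prove existence and uniqueness of the invariant measure without proximality or exponential moments.

## 1. Introduction

Let $(A_n,B_n)$ be i.i.d. copies of a pair $(A,B)$, where $A$ is a $d\times d$ matrix and $B\in\mathbb R^d$. Put
$$X_n=A_nX_{n-1}+B_n,\qquad G_n=A_1\cdots A_n,\qquad \lambda_1=\lim n^{-1}\mathbb E\log\|G_n\|.$$
For $\lambda_1<0$, theorems of Kesten [Ke] and Guivarc'h–Le Page [GL] give conditions under which the stationary law is homogeneous at infinity. We treat the critical case $\lambda_1=0$, where the invariant measure $m$ is infinite.

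### Previous results

**Scalars and similarities.** For $d=1$, Babillot, Bougerol and Élie [BBE] proved existence and uniqueness of $m$. The exact tail $c\,ds/s$ was obtained in [Bu, BBD], and by Brofferio and Buraczewski [BB] under logarithmic moments of order $2+\varepsilon$. Kolesko [Ko] treated similarities. In these cases $\log\|G_n\|$ is an ordinary random walk.

**Nonnegative matrices.** Brofferio, Peigné and Pham [BPP] assumed comparable entries in each row and logarithmic moments of order $2+\varepsilon$. They proved existence and uniqueness, and showed that the mass of an annulus is comparable to an unidentified slowly varying function.

The best result to date is due to Grama, Mentemeier and Xiao [GMX]. Assuming exponential moments, non-arithmeticity and uniformly comparable entries, they prove, for certain strictly positive vectors $y$,
$$c_1\log\tfrac ba\le\liminf_{z\to\infty}m\{\langle y,x\rangle\in z[a,b]\}\le\limsup_{z\to\infty}m\{\langle y,x\rangle\in z[a,b]\}\le C_1\log\tfrac ba .$$
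Both papers leave the existence of a limit open. According to [GMX], it would require conditioned limit theorems that are "currently out of reach".

**Invertible matrices.** Aoun, Brofferio and Peigné proved recurrence and existence in [ABP1]. In [ABP2, Corollary 2] they proved uniqueness for strongly irreducible and proximal matrices. Both results assume an exponential moment for $A$. I know of no previous tail asymptotics in this setting.

### Results

Let $\mathcal C$ be $\mathbb R^d$ or $\mathbb R^d_+$. Put $\mathcal C^*=\mathcal C\setminus\{0\}$ and $\mathbb S=\{x\in\mathcal C:|x|=1\}$, with Euclidean norms. We suppose that $B\in\mathcal C$ and that $A$ lies in the semigroup of matrices mapping $\mathcal C^*$ into itself. Thus $A$ is invertible in the first case, and nonnegative with no zero column in the second.

Let $\Gamma$ be the semigroup generated by $I$ and the support of the law of $A$, the support being taken in that semigroup. A measure on $\mathbb S$ is *stationary* if it is invariant for the chain $\theta\mapsto A\theta/|A\theta|$. A matrix is *proximal* if it has exactly one eigenvalue of maximal modulus, counted with multiplicity.

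We assume
$$\lambda_1=0,\qquad \mathbb E(\log^+|B|)^2<\infty,\qquad \mathbb P(Ax+B=x)<1\ \text{ for all }x\in\mathcal C,$$
together with one of the following.

* **(I)** $\mathcal C=\mathbb R^d$, $\mathbb E\log^2\max(\|A\|,\|A^{-1}\|)<\infty$, and $\Gamma$ is strongly irreducible: it preserves no finite union of nonzero proper subspaces.
* **(N1)** $\mathcal C=\mathbb R^d_+$, $\Gamma$ contains a strictly positive matrix, and $\mathbb E\log^2\|A\|+\mathbb E\log^2\operatorname{row}(A)<\infty$, where $\operatorname{row}(A)$ is the smallest row sum.
* **(N2)** $\mathcal C=\mathbb R^d_+$, $\mathbb E\log^2\|A\|<\infty$, and for some $\delta>0$, almost surely $A_{ij}\ge\delta A_{ik}$ for all $i,j,k$.

We call $\Gamma$ *aperiodic* under the following conditions.

* In case (I) with $d\ge2$: there is no inner product for which $\Gamma$ consists of similarities. This holds, for example, if $\Gamma$ contains a proximal matrix.
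* In case (I) with $d=1$: $\log|A|$ is not carried by any $a\mathbb Z$.
* In cases (N1) and (N2): the logarithms of the spectral radii of the proximal elements of $\Gamma$ generate a dense subgroup of $\mathbb R$.

**Theorem A.** *If $\Gamma$ is unbounded, there is a nonzero invariant Radon measure $m$ on $\mathcal C$, unique up to a constant factor. It satisfies $m\{|x|\le z\}\asymp\log z$ as $z\to\infty$.*

**Theorem B.** *If $\Gamma$ is aperiodic, then it is unbounded, and there are $c\in(0,\infty)$ and a stationary probability $\nu$ on $\mathbb S$ such that*
$$\lim_{z\to\infty}\int\varphi(x/z)\,m(dx)=c\int_{\mathbb S}\int_0^\infty\varphi(s\theta)\,\frac{ds}s\,\nu(d\theta)\qquad\text{for all }\varphi\in C_c(\mathcal C^*).\tag{1}$$

Apply (1) to compact subsets of $\mathcal C^*$ with null boundary. For $0<a<b$ we get
$$m\{|x|\in z[a,b]\}\to c\log(b/a).$$
In the nonnegative cases we also get, for every strictly positive $y$,
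$$m\{\langle y,x\rangle\in z[a,b]\}\to c\log(b/a).$$

The hypotheses of [GMX] imply (N1) and aperiodicity, and those of [BPP] imply (N2). So Theorem B settles the question left open in these papers, and it settles the same question for invertible matrices. Theorem A removes both proximality and the exponential moment from the uniqueness theorem of [ABP2].

### Method

The key idea is the stopping inequality of [BB, Lemma 3.2]: transport $m$ by the backward iterates, which gives a nonnegative martingale, and stop it. In [BB] this yields preliminary bounds, and the limit then comes from duality and renewal theory.

Here the inequality itself yields the limit. We stop when $\|G_n\|$ first becomes large and deduce that every limit point of the dilates of $m$ dominates every other. Stopping when $\|G_n\|$ becomes small gives the upper bound and uniqueness.

## 2. A general setting

As in [BB], we allow nonlinear maps. Let $(\Psi_n,A_n,\beta_n)$ be i.i.d., with natural filtration $(\mathcal F_n)$. Here $\Psi:\mathcal C\to\mathcal C$ is continuous and
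$$|\Psi(x)-Ax|\le\beta\quad\text{for all }x,\qquad \mathbb E(\log^+\beta)^2<\infty .$$
Put $\Phi_n=\Psi_1\circ\cdots\circ\Psi_n$. By induction,
$$|\Phi_n(x)-G_nx|\le R_n:=\sum_{i=1}^n\|G_{i-1}\|\beta_i.\tag{2}$$
Let $P\varphi(x)=\mathbb E\varphi(\Psi(x))$. A Radon measure $m$ is *excessive* if $mP\le m$, and *invariant* if $mP=m$. A Radon measure on $\mathcal C^*$ is *linearly excessive* if it is excessive for the maps $x\mapsto Ax$.

Let $\overline\Gamma$ and $\mathcal S$ be the closures of $\Gamma$ and $(0,\infty)\Gamma$ in the space of all matrices. We use four hypotheses.

* **(H1)** There are a Borel function $H$ on $\Gamma$ with $H(I)=0$, a constant $\kappa$, and $w=w(A)$ with $\mathbb Ew^2<\infty$, such that for all $g\in\Gamma$,
$$|H(g)-\log\|g\||\le\kappa,\qquad \mathbb EH(gA)=H(g),\qquad |H(gA)-H(g)|\le w\ \text{ a.s.}$$
* **(H2)** $\nu(\ker\pi)=0$ for every stationary probability $\nu$ and every $\pi\in\mathcal S\setminus\{0\}$.
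* **(H3)** $\Gamma$ is unbounded.
* **(R)** $\overline\Gamma$ contains a ray $(0,\infty)p$ with $p\ne0$.

**Theorem C.** *Under (H1)–(H3) and (R), every excessive Radon measure on $\mathcal C$ with unbounded support satisfies (1), for some $c\in(0,\infty)$ and some stationary probability $\nu$.*

Sections 3–6 assume (H1)–(H3). They prove Theorem C and the conclusion of Theorem A. Section 7 verifies (H1) and (H2) in our three cases. Section 8 shows that aperiodicity implies (R), and hence (H3). Together these give Theorems A and B.

The constants $c,C$ in the proofs depend only on the law of $(\Psi,A,\beta)$ and may change from line to line.

## 3. Fluctuations of the norm

**Lemma 1.** *Under (H2) alone, there are a finite set $\Gamma_0\subset\Gamma$ and $c_0>0$ such that, for all $\pi,\pi'\in\mathcal S$ and $x\in\mathcal C$,*
$$\max_{f\in\Gamma_0}|\pi fx|\ge c_0\|\pi\||x|,\qquad \max_{f\in\Gamma_0}\|\pi f\pi'\|\ge c_0\|\pi\|\|\pi'\|.$$

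*Proof.* Suppose $\pi\Gamma x=\{0\}$ with $\pi,x\neq0$. The closure of $\{fx/|fx|:f\in\Gamma\}$ is then a compact invariant subset of $\mathbb S\cap\ker\pi$. It carries a stationary probability, contradicting (H2). The first inequality now follows by compactness. The second follows because $\|\pi'\|$ is attained on $\mathbb S$. ∎

By (H3), choose $h\in\Gamma$ with $c_0\|h\|\ge e^{2\kappa+2}+1$. For each $g\in\Gamma$ there is then $f\in\Gamma_0$ such that $\|gg'\|\ge e^{2\kappa+2}\|g\|$ whenever $\|g'-fh\|\le1$. Every neighbourhood of an element of $\Gamma$ is charged by the law of some $G_i$. Since $\Gamma_0$ is finite, there are $k\ge1$ and $\varepsilon_0>0$ with
$$\mathbb P\Big(\max_{i\le k}H(gG_i)\ge H(g)+2\Big)\ge\varepsilon_0\qquad\text{for all }g\in\Gamma.\tag{3}$$

**Lemma 2.** *Let $g\in\Gamma$, $y\ge0$ and $t\in(0,\infty]$. For integers $j\ge 0$ put*
$$D_n=y+H(g)-H(gG_n),\quad \tau=\inf\{n:D_n\notin[0,t]\},\quad N_j=\mathbb E\,\#\{n<\tau:j\le D_n<j+1\}.$$
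*Then $\tau<\infty$ a.s. Uniformly in $g,y,t$:*

1. $N_j\le C(1+\min(j,y))$;
2. $y\le\mathbb ED_\tau^+\le C(1+y)$ *if $t<\infty$;*
3. $\mathbb P(D_\tau<-K)\to0$ *as $K\to\infty$.*

*Proof.* First let $t<\infty$. By (3), from any position in $[0,j+1)$ the martingale $D$ becomes negative within $k(j+1)$ steps with conditional probability at least $\varepsilon_0^{j+1}$. Hence $\mathbb E\tau<\infty$, and $N_j\le C_j$ with $C_j$ independent of $g,y,t$. Optional stopping gives
$$\mathbb ED_\tau^+=y+O,\qquad O:=\mathbb ED_\tau^-<\infty.$$

We bound $N_j$ by a discrete Tanaka argument. The process $Y_n=(j-D_n)^+$ is a submartingale, so $a_n=\mathbb E[Y_{n+1}-Y_n\mid\mathcal F_n]\ge0$. On $\{j\le D_n<j+1\}$ we have $Y_n=0$, and (3) with Doob's maximal inequality gives
$$\mathbb E[a_n+\dots+a_{n+k-1}\mid\mathcal F_n]=\mathbb E[Y_{n+k}\mid\mathcal F_n]\ge\varepsilon_0.$$
Summing over these visits before $\tau$,
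$$\varepsilon_0N_j\le k\,\mathbb E\sum_{n<\tau+k}a_n=k(\mathbb EY_{\tau+k}-Y_0)\le k\,(y+O+k\,\mathbb Ew).\tag{4}$$

On the other hand, decomposing according to the position before exit,
$$O\le\sum_jN_j\,\mathbb E(w-j)^+.$$
Since $\mathbb Ew^2<\infty$, we can fix $J$ with $(k/\varepsilon_0)\sum_{j>J}\mathbb E(w-j)^+\le\frac12$. Use $N_j\le C_j$ for $j\le J$ and (4) for $j>J$. This gives $O\le C+(y+O)/2$, so $O\le 2C+y$.

This proves (2) of the lemma, and $N_j\le C(1+y)$. Restarting at the first visit to $[j,j+1)$ gives $N_j\le C(1+j)$ as well.

Since $\mathbb P(D_\tau>t)\le C(1+y)/t$, letting $t\to\infty$ extends the finiteness of $\tau$ and the bound on $N_j$ to $t=\infty$. Finally,
$$\mathbb P(D_\tau<-K)\le C\sum_j(1+j)\,\mathbb P(w>j+K)\to0.\qquad∎$$

**Lemma 3.** *(a) Every real number is within distance $C$ of $\{\log\|h\|:h\in\Gamma\}$.*

*(b) Almost surely, the set $\mathcal L$ of accumulation points of $(G_n)$ contains a nonzero matrix and satisfies $\mathcal L\,\overline\Gamma\subset\mathcal L$.*

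*Proof.* By Lemma 2, $\sup_nH(G_n)=\infty$ a.s. A martingale bounded below converges, so $H$ is not bounded below on $\Gamma$. Thus some $h\in\Gamma$ has $\|h\|<e^{-2\kappa-2}$, and (3) holds for $-H$ too, with other constants.

The proof of Lemma 2 used only (3), the martingale property and the bound $w$ on increments. It therefore applies to $-H$. Part 3 of that lemma, for $H$ and for $-H$, gives (a).

It also follows that $H(G_n)$ oscillates between $\pm\infty$. Starting at time $j$, wait until $H(G_n)\le0$, and let $\sigma_j$ be the next time at which $H(G_n)>0$. By Lemma 2 the variables $H(G_{\sigma_j})$ are tight, so they tend to infinity with probability zero. Hence $\mathcal L$ contains a nonzero matrix.

Let $U,U'$ belong to a countable base of open sets, with $\mathbb P(A\in U')>0$. By the conditional Borel–Cantelli lemma, almost surely, if $G_n\in U$ infinitely often then $(G_n,A_{n+1})\in U\times U'$ infinitely often. Thus $\mathcal L\Gamma\subset\mathcal L$. Since $\mathcal L$ is closed, (b) follows. ∎

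From now on we use two families of stopping times. For $u\ge0$ and $t\ge1$, put
$$\tau_u=\inf\{n:H(G_n)>u\},\qquad D_n=1-H(G_n),\qquad \zeta=\zeta_t=\inf\{n:D_n\notin[0,t]\}.$$
Note that $\|G_{\tau_u}\|\ge e^{u-\kappa}$ and $\|G_n\|\le e^{\kappa+1-D_n}$. Also, $D_\zeta^+>0$ exactly when $D_\zeta>t$.

**Lemma 4.** *(a) The events $\Omega_{u,K}=\{\|G_{\tau_u}\|+R_{\tau_u}\le Ke^u\}$ satisfy $\inf_{u\ge0}\mathbb P(\Omega_{u,K})\to1$ as $K\to\infty$.*

*(b) There is $K_0$ such that $\frac12\le\mathbb E[D_\zeta^+;R_\zeta\le K_0]\le C$ for all $t\ge1$.*

*Proof.* For any finite stopping time $\sigma$,
$$\mathbf 1\{R_\sigma>K\}\le\sum_{n<\sigma}\min(1,\|G_n\|\beta_{n+1}/K).\tag{5}$$
We also have, for $i=0,1$,
$$\sum_{j\ge0}(1+j)^i\min(1,e^{-j}\beta)\le C(1+\log^+\beta)^{i+1}.\tag{6}$$

(a) Lemma 2 gives tightness of $e^{-u}\|G_{\tau_u}\|$. By (5) and the bound $N_j\le C(1+j)$,
$$\mathbb P(R_{\tau_u}>Ke^u)\le C\sum_j(1+j)\,\mathbb E\min(1,e^{\kappa-j}\beta/K).$$
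This tends to $0$ by (6) and dominated convergence.

(b) Lemma 2 gives $1\le\mathbb ED_\zeta^+\le C$ and $N_j\le C$. On $\{n<\zeta\}$ it also gives
$$\mathbb E[D_\zeta^+\mid\mathcal F_{n+1}]\le C(1+D_n+w(A_{n+1})).$$
Hence, by (5),
$$\mathbb E[D_\zeta^+;R_\zeta>K]\le C\sum_j\mathbb E\big[(2+j+w)\min(1,e^{\kappa+1-j}\beta/K)\big].$$
The right side does not depend on $t$. It tends to $0$ as $K\to\infty$, by (6), Cauchy–Schwarz and dominated convergence. ∎

## 4. The stopping inequality

Let $m$ be excessive, and let $\varphi\ge0$ be Borel with $m(\varphi)<\infty$. Then
$$\mathbb E[m(\varphi\circ\Phi_{n+1})\mid\mathcal F_n]=(mP)(\varphi\circ\Phi_n)\le m(\varphi\circ\Phi_n).$$
So $m(\varphi\circ\Phi_n)$ is a nonnegative supermartingale. For every a.s. finite stopping time $\sigma$,
$$m(\varphi)\ \ge\ \mathbb E\int\varphi(\Phi_\sigma(x))\,m(dx).\tag{7}$$
This is the argument of [BB, Lemma 3.2].

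Write $m[s,t]=m\{e^s\le|x|\le e^t\}$ and $M(t)=m\{|x|\le e^t\}$.

**Lemma 5.** *There are $L,T_0,c>0$ such that every excessive $m$ satisfies*
$$m[t-L,t+L]\ge c\,m[T,T+1]\qquad\text{for }t\ge T\ge T_0.$$
*For linearly excessive measures on $\mathcal C^*$, this holds for all real $t\ge T$.*

*Proof.* Choose $K$ with $\mathbb P(\Omega_{u,K})\ge\frac12$ for all $u$. Choose $\ell,K'$ and $\varepsilon>0$ such that each $f\in\Gamma_0$ has an index $i=i(f)\le\ell$ with
$$\mathbb P(\|G_i-f\|\le c_0/2,\ R_i\le K')\ge\varepsilon.\tag{8}$$

Let $u=t-T$, $\tau=\tau_u$ and $e^T\le|x|\le e^{T+1}$. Given $\mathcal F_\tau$, choose $f\in\Gamma_0$ with $|G_\tau fx|\ge c_0\|G_\tau\||x|$. With probability at least $\varepsilon/2$, the event $\Omega_{u,K}$ occurs and the next $i(f)$ steps realize the event in (8). In that case
$$\tfrac12c_0e^{t-\kappa}\le|G_{\tau+i}x|\le Ce^t,\qquad R_{\tau+i}\le K(1+K')e^{t-T}.$$
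By (2), for suitable $L$ and $T_0$ and all $T\ge T_0$,
$$\sum_{i=0}^{\ell}\mathbb P\big(e^{t-L}\le|\Phi_{\tau+i}(x)|\le e^{t+L}\big)\ge\varepsilon/2.$$
Integrate in $x$ and apply (7) to each $\tau+i$. In the linear case $R_n=0$, so no lower bound on $T$ is needed. ∎

**Proposition 6.** *Every excessive Radon measure $m$ on $\mathcal C$ satisfies $\sup_{T\ge0}m[T,T+1]<\infty$. If its support is unbounded, there is $c_m>0$ with $M(t)\ge c_mt$ for all large $t$.*

*Proof.* Summing Lemma 5 over disjoint annuli gives
$$\liminf_{t\to\infty}M(t)/t\ \ge\ c\sup_{T\ge T_0}m[T,T+1].$$
This proves the second assertion. For the first, it remains to show that the left side is finite.

On $\{D_\zeta>t,\ R_\zeta\le K_0\}$, the map $\Phi_\zeta$ sends the ball of radius $e^{D_\zeta}$ into the fixed ball $Q$ of radius $K_0+e^{\kappa+1}$. By (7) and Lemma 4(b),
$$m(Q)\ge\mathbb E[M(D_\zeta);\,D_\zeta>t,\ R_\zeta\le K_0]\ge\tfrac12\inf_{s\ge t}M(s)/s.$$
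Hence $\liminf M(t)/t\le2m(Q)$. ∎

## 5. Proof of Theorem C

Define the dilates of a measure by $m^t(\varphi)=\int\varphi(e^{-t}x)\,m(dx)$. In this section, vague convergence is on $\mathcal C^*$. The letter $\varphi$ denotes a nonnegative function in $C_c(\mathcal C^*)$, extended by $\varphi(0)=0$. A *cutoff* is a function $\chi\in C_c(\mathcal C^*)$ with $0\le\chi\le1$.

**Lemma 7.** *Let $\Lambda$ be linearly excessive and dilation invariant. Then $\Lambda=\lambda(d\theta)\,ds/s$ with $\lambda$ finite and stationary, and $\Lambda$ is invariant for the linear maps. The function*
$$F(g)=\Lambda(\varphi\circ g)$$
*is bounded and continuous on $\mathcal S\setminus\{0\}$, and $F(sg)=F(g)$ for $s>0$. The process $F(G_n)$ is a martingale.*

*Proof.* Dilation invariance gives the product form. Excessivity says that one step of the chain on $\mathbb S$ sends $\lambda$ to a measure dominated by $\lambda$. The total masses agree, so $\lambda$ is stationary. Hence $\Lambda$ is invariant and $F(G_n)$ is a martingale.

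We have $F(g)=\int\bar\varphi(g\theta)\,\lambda(d\theta)$, where $\bar\varphi(x)=\int_0^\infty\varphi(sx)\,ds/s$. The function $\bar\varphi$ is bounded, and continuous away from $0$. Continuity of $F$ follows from (H2) and dominated convergence. ∎

The next lemma is a Choquet–Deny property. It is the only place where (R) is used.

**Lemma 8.** *Assume (R). A linearly excessive measure $\Lambda$ with $\sup_{T\in\mathbb R}\Lambda[T,T+1]<\infty$ is dilation invariant.*

*Proof.* Choose $L_j\to\infty$ such that $L_j^{-1}\int_0^{L_j}\Lambda^s\,ds$ converges vaguely, to $\bar\Lambda$ say. The limit is dilation invariant. It is also linearly excessive, because integrals of nonnegative continuous functions are lower semicontinuous under vague convergence. So Lemma 7 applies to $F(g)=\bar\Lambda(\varphi\circ g)$.

The supermartingale $\Lambda(\varphi\circ G_n)$ converges a.s. to some $Z$ with $\mathbb EZ\le\Lambda(\varphi)$. The bounded martingale $F(G_n)$ converges a.s. to some $\bar Z$ with $\mathbb E\bar Z=\bar\Lambda(\varphi)$.

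Fix a realization for which both limits exist and Lemma 3(b) holds. Take $\pi_0\in\mathcal L\setminus\{0\}$, and take $p$ from (R). By Lemma 1 there is $f\in\Gamma$ with $\pi=\pi_0fp\ne0$. Then $e^{-s}\pi\in\mathcal L$ for every real $s$.

Fatou's lemma gives $Z\ge\Lambda^s(\varphi\circ\pi)$ for every $s$. Averaging over $s\in[0,L_j]$ and letting $j\to\infty$,
$$Z\ge\bar\Lambda(\varphi\circ\pi)=F(\pi)=\bar Z.$$
The last equality holds because $\pi\in\mathcal L$ and $F$ is continuous at $\pi$. Taking expectations, $\Lambda\ge\bar\Lambda$.

The measure $\Delta=\Lambda-\bar\Lambda$ is thus nonnegative. It is linearly excessive because $\bar\Lambda$ is invariant. Moreover $L_j^{-1}\int_0^{L_j}\Delta^s\,ds\to0$ vaguely. By Lemma 5, this forces $\Delta[T,T+1]=0$ for every $T$. ∎

**Proof of Theorem C.** By Proposition 6, every sequence tending to infinity has a subsequence $(T_j)$ along which $m^{T_j}$ converges vaguely. Let $\Lambda$ be such a limit. Then $\sup_T\Lambda[T,T+1]<\infty$, and $\Lambda\ne0$ by Lemma 5.

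*Step 1: $\Lambda$ is dilation invariant.* For any cutoff $\chi$,
$$m^T(\varphi)\ge\mathbb E\int\chi(x)\,\varphi\big(e^{-T}\Psi(e^Tx)\big)\,m^T(dx),$$
and $|e^{-T}\Psi(e^Tx)-Ax|\le e^{-T}\beta$. Let $T=T_j\to\infty$, use Fatou's lemma, and then let $\chi\uparrow1$. This shows that $\Lambda$ is linearly excessive. By Lemmas 8 and 7, $\Lambda$ has the form of the right side of (1). Put $F(g)=\Lambda(\varphi\circ g)$.

*Step 2: $\liminf_{t\to\infty}m^t(\varphi)\ge\Lambda(\varphi)$.* Fix $\varepsilon>0$. Choose $K$ with $\mathbb P(\Omega_{u,K})\ge1-\varepsilon$ for all $u\ge0$. Consider the compact set
$$\mathcal K=\{g\in\mathcal S:e^{-\kappa}\le\|g\|\le K\}.$$
Since $F$ is continuous, Dini's theorem gives a cutoff $\chi$ such that $\Lambda(\chi\cdot\varphi\circ g)\ge F(g)-\varepsilon$ for all $g\in\mathcal K$.

The functions $\chi\cdot\varphi\circ g$, for $g\in\mathcal K$, are uniformly bounded, equicontinuous and supported in one compact set. So $m^{T_j}\to\Lambda$ uniformly on this family. Let $\omega$ be the modulus of continuity of $\varphi$. We can then fix one $T=T_j$ with
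$$m^T(\chi\cdot\varphi\circ g)-\omega(Ke^{-T})\,m^T(\chi)\ge F(g)-2\varepsilon\qquad\text{for all }g\in\mathcal K.\tag{9}$$

Now let $t\ge T$ be arbitrary. Put $u=t-T$, $\tau=\tau_u$ and $g=e^{-u}G_\tau$. On $\Omega_{u,K}$ we have $g\in\mathcal K$, and by (2),
$$|e^{-t}\Phi_\tau(e^Tx)-gx|\le Ke^{-T}\qquad\text{for all }x.$$
Therefore (7) and (9) give
$$m^t(\varphi)\ge\mathbb E\int\varphi\big(e^{-t}\Phi_\tau(e^Tx)\big)\,m^T(dx)\ge\mathbb E[F(G_\tau);\Omega_{u,K}]-2\varepsilon.$$
The martingale $F(G_n)$ is bounded, so $\mathbb EF(G_\tau)=F(I)=\Lambda(\varphi)$. Hence
$$m^t(\varphi)\ge\Lambda(\varphi)-(2+\|F\|_\infty)\,\varepsilon\qquad\text{for all }t\ge T.$$

*Step 3.* By Step 2, every other limit point $\Lambda'$ satisfies $\Lambda'\ge\Lambda$. Exchanging their roles gives $\Lambda'=\Lambda$. Thus $m^t\to\Lambda$. ∎

## 6. Existence and uniqueness

In this section $\Psi(x)=Ax+B$ and $\beta=|B|$, and the maps have no common fixed point. We do not assume (R).

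**Step 1: the potential is infinite.** Let $Q=\{x\in\mathcal C:|x|\le K_0+1\}$. We claim that
$$\sum_nP^n\mathbf 1_Q(x)=\infty\qquad\text{for every }x\in\mathcal C.\tag{10}$$
Put $\sigma=\zeta_t\wedge\inf\{n:R_n>K_0\}$. Lemma 4(b) and orthogonality of martingale increments give
$$t/2\le\mathbb ED_\sigma^2\le1+\mathbb Ew^2\,\mathbb E\sigma.$$
For $n<\sigma$ we have $\Phi_n(x)\in Q$, unless $D_n<\kappa+1+\log^+|x|$. By Lemma 2, the expected number of these exceptional times is bounded independently of $t$. Since $P^n\mathbf 1_Q(x)=\mathbb P(\Phi_n(x)\in Q)$, letting $t\to\infty$ proves (10).

**Step 2: excessive measures are invariant.** If $m$ is excessive and $\alpha=m-mP$, then $\sum_n\alpha P^n(Q)\le m(Q)<\infty$. By (10), $\alpha=0$.

**Step 3: existence.** This is the standard argument; compare Lin [L]. Take $\chi\in C_c(\mathcal C)$ with $\mathbf 1_Q\le\chi\le1$, and put $U_n=\sum_{i\le n}\delta_0P^i$. By (10), $U_n(\chi)\to\infty$.

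Also by (10) and continuity, on each compact set some finite sum $\sum_{i\le N}P^i\chi$ is at least $1$. Since $U_n(P^i\chi)\le U_n(\chi)+i$, the measures $U_n/U_n(\chi)$ are bounded on compact sets. Any vague limit point $m$ on $\mathcal C$ has $m(\chi)=1$ and is excessive by lower semicontinuity. By Step 2 it is invariant.

**Step 4: unbounded support.** Suppose a nonzero invariant measure has compact support $\Sigma$. Almost every $\Psi$ maps $\Sigma$ into itself. By Lemma 1 and (H3), $\Gamma v$ is unbounded for every $v\in\mathcal C^*$.

If $\mathcal C=\mathbb R^d$, then $\Gamma(x-x')$ is bounded for $x,x'\in\Sigma$, so $\Sigma$ is a point. If $\mathcal C=\mathbb R_+^d$, then $0\le G_nx\le\Phi_n(x)$ coordinatewise, so $\Sigma=\{0\}$. Either way there is a common fixed point, which is excluded.

Proposition 6 now gives $M(t)\asymp t$ for every nonzero invariant Radon measure.

**Step 5: a common minorant.** Define
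$$\eta_t(\varphi)=\mathbb E\big[D_\zeta^+\,\varphi(\Phi_\zeta(0));\,R_\zeta\le K_0\big],\qquad\zeta=\zeta_t.$$
These measures are carried by $Q$ and have masses in $[\frac12,C]$. Fix a weak limit point $\eta\ne0$ as $t\to\infty$.

Let $m$ be any nonzero invariant Radon measure, and let $0\le\varphi\in C_c(\mathcal C)$ have modulus of continuity $\omega$. If $D_\zeta>t$ and $|x|\le e^{D_\zeta/2}$, then
$$|\Phi_\zeta(x)-\Phi_\zeta(0)|=|G_\zeta x|\le e^{\kappa+1-t/2}.$$
For large $t$, the set of such $x$ has $m$-mass at least $c_mD_\zeta/2$. So (7) gives
$$m(\varphi)\ge\tfrac12c_m\big(\eta_t(\varphi)-C\,\omega(e^{\kappa+1-t/2})\big).$$
Thus $m\ge\frac12c_m\eta$, where $\eta$ does not depend on $m$. In particular, every nonzero invariant Radon measure charges $Q$, and no two are mutually singular.

**Step 6: uniqueness.** Let $m,m'$ be invariant, normalized by $m(Q)=m'(Q)=1$. Their infimum $m\wedge m'$ is excessive, hence invariant. So $m-m\wedge m'$ and $m'-m\wedge m'$ are invariant and mutually singular.

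By Step 5 one of them vanishes, say $m\le m'$. Then $m'-m$ is invariant and does not charge $Q$, so it vanishes too. ∎

## 7. Verification of (H1) and (H2)

### Invertible matrices

We use three known facts about a strongly irreducible semigroup $\Gamma$.

* Every stationary probability on projective space gives zero mass to each proper subspace (Furstenberg; see [BL, Proposition III.2.3]).
* For some $r\ge1$, there is a subquotient $(\varrho,V')$ of $\wedge^r\mathbb R^d$ such that $\varrho(\Gamma)$ is strongly irreducible, contains a proximal element, and satisfies $C^{-1}\|g\|^r\le\|\varrho(g)\|\le\|g\|^r$ for $g\in\Gamma$ [BQ, Lemma 4.13].
* For a strongly irreducible and proximal law with second logarithmic moment and stationary probability $\nu'$, the integral $\int\big|\log\frac{|\xi(v)|}{|\xi||v|}\big|\,\nu'(dv)$ is finite and continuous in the nonzero linear form $\xi$ [BQ, Proposition 4.5]. It is therefore bounded.

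The first fact gives (H2). For (H1), note that $\varrho(A)$ has a second logarithmic moment. Following [BQ], put
$$H(g)=\frac1r\int_{\mathbb P(V')}\log\frac{|\varrho(g)v|}{|v|}\,\nu'(dv).$$
For each $g$ there is a unit form $\xi$ with $|\varrho(g)v|\ge\|\varrho(g)\||\xi(v)|$ for all $v$. Hence $|H(g)-\log\|g\||\le\kappa$. We may take $w=2\kappa+\log\max(\|A\|,\|A^{-1}\|)$.

Stationarity of $\nu'$ gives
$$\mathbb EH(gA)=H(g)+\mathbb EH(A).\tag{11}$$
Thus $n\,\mathbb EH(A)=\mathbb E\log\|G_n\|+O(1)$. So $\mathbb EH(A)=\lambda_1=0$, and (H1) holds.

### Nonnegative matrices

Let $\nu$ be any stationary probability on $\mathbb S$, and put $H(g)=\int\log|g\theta|\,\nu(d\theta)$. Once we have the two bounds in (H1), the martingale identity follows from (11) as above.

**Case (N2).** The inequalities $g_{ij}\ge\delta g_{ik}$ are preserved under products. So $|gx|\ge c\|g\||x|$ for all $g\in\Gamma$ and $x\in\mathcal C$, and by closure for all $g\in\mathcal S$. This gives (H2), and (H1) with $w=C+|\log\|A\||$.

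**Case (N1).** Let $\mathbf 1=(1,\dots,1)$ and $\Delta(x)=\log(\max_ix_i/\min_ix_i)\in[0,\infty]$. Then
$$\Delta(Ax)\le\Delta(x)+\Delta(A\mathbf 1),\qquad\mathbb E\Delta(A\mathbf 1)<\infty.$$
Choose $\ell,L$ such that, with positive probability, $\Delta(G_\ell x)\le L$ for all $x\in\mathcal C^*$. Cut $(A_n)$ into consecutive blocks of length $\ell$, and let $J$ be the index of the first block whose product has this property. For $n\ge\ell J$ and all $x\in\mathbb S$,
$$\Delta(G_nx)\le Y:=L+\sum_{i\le\ell J}\Delta(A_i\mathbf 1).$$
By Wald's identity, $\mathbb EY<\infty$. By stationarity, $\int\min(\Delta,N)\,d\nu\le\mathbb EY+N\,\mathbb P(\ell J>n)$. Letting $n$ and then $N$ tend to infinity gives $\int\Delta\,d\nu<\infty$.

So $\nu$ is carried by strictly positive vectors, which gives (H2). The two bounds in (H1) follow from
$$|g\theta|\ge c\,e^{-\Delta(\theta)}\|g\|,\qquad\|gA\|\ge c\operatorname{row}(A)\|g\|.$$

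This completes the proof of Theorem A.

## 8. Aperiodicity implies (R)

In case (I) with $d=1$, the set $\{\log g^2:g\in\Gamma\}$ is a non-lattice semigroup containing both signs. It is dense in $\mathbb R$, so (R) holds.

We turn to the other cases. For proximal invertible matrices the argument is close to the non-arithmeticity theorem of Guivarc'h and Urban [GU], but we do not assume proximality.

We use the following standard facts.

* A nonempty compact subsemigroup of a topological group is a group. So is a closed subsemigroup of $\mathbb R$ containing both signs, and so is a nonempty Zariski closed subsemigroup of $GL_d(\mathbb R)$.
* An algebraic group acting irreducibly is reductive. In a Zariski connected reductive group, the semisimple elements contain a nonempty Zariski open set.
* Nested reductive real algebraic subgroups of $GL_d(\mathbb R)$ are simultaneously stable under transposition for some inner product (Mostow; see [BH, Theorem 1.9]).

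### Step 1: a projection

We construct $\gamma\in\Gamma$ with spectral radius $\rho$, integers $n_j\to\infty$, and a nonzero projection $p$ with image $W$, such that
$$\rho^{-n_j}\gamma^{n_j}\to p,\qquad\mathcal G:=p\mathcal Sp\setminus\{0\}=(0,\infty)\cdot K,\tag{12}$$
where $K$ is a compact subgroup of $GL(W)$.

In the nonnegative cases, take any proximal $\gamma\in\Gamma$. By Perron–Frobenius, $p=\lim\rho^{-n}\gamma^n$ is a nonnegative projection of rank one, and $\mathcal G=(0,\infty)p$.

In case (I), let $r$ be the least rank of a nonzero element of $\mathcal S$. Suppose $p\in\mathcal S$ is a projection of rank $r$. Every element of $\mathcal G$ is then invertible on $W$, and the elements of norm one form a compact set. So $K=\{g\in\mathcal G:|\det_Wg|=1\}$ is a compact semigroup, hence a group, and $\mathcal G=(0,\infty)K$.

If $r=d$, this applies to $p=I$ and shows that $\Gamma$ consists of similarities. Therefore $r<d$.

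Call a matrix *$r$-proximal* if its $r$-th largest eigenvalue modulus exceeds the $(r+1)$-th. This condition is open and invariant under scaling. Take $\pi\in\mathcal S$ of rank $r$, and $f\in\Gamma$ with $\pi f\pi\ne0$. Both $\pi f$ and $(\pi f)^2$ have rank $r$, so $\pi f$ has exactly $r$ nonzero eigenvalues. By approximation, $\Gamma$ contains an $r$-proximal element $\gamma_0$.

We next find one that is semisimple. Let $p_0$ be the spectral projection for the $r$ leading eigenvalues of $\gamma_0$. Every accumulation point of $\gamma_0^n/\|\gamma_0^n\|$ is a nonzero element $\pi$ of $\mathcal S$ with $\pi=p_0\pi p_0$, so it is invertible on $\operatorname{im}p_0$. Consequently, if $h\in\Gamma$ and $p_0hp_0$ is invertible on $\operatorname{im}p_0$, then $\gamma_0^nh$ is $r$-proximal for all large $n$.

The Zariski closure of $\{\gamma_0^n:n\ge N\}$ is a group and so contains $I$. Hence every such $h$ lies in the Zariski closure $\mathcal Z$ of the $r$-proximal elements of $\Gamma$.

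Let $\mathbf G$ be the Zariski closure of $\Gamma$ in $GL_d(\mathbb R)$, with identity component $\mathbf G^\circ$. The condition on $h$ defines a Zariski neighbourhood of $I$, so $\mathcal Z\supset\mathbf G^\circ$. Since $\mathbf G$ is reductive, $\Gamma$ contains a semisimple $r$-proximal element $\gamma$.

Choose $n_j\to\infty$ with $(z/|z|)^{n_j}\to1$ for every eigenvalue $z$ of $\gamma$. Let $\rho>\rho'$ be the two largest distinct eigenvalue moduli, and let $p,q$ be the corresponding spectral projections. Then
$$\rho^{-n_j}\gamma^{n_j}\to p,\qquad(\rho')^{-n_j}\gamma^{n_j}(I-p)\to q.\tag{13}$$
The projection $p\in\mathcal S$ has rank at most $r$, hence exactly $r$. This proves (12).

### Step 2: $E=\overline\Gamma\cap\mathcal G$ is a closed subgroup of $\mathcal G$

Clearly $E$ is closed in $\mathcal G$ and stable under products.

Suppose first that $\Gamma$ is unbounded, and fix $s\in\mathbb R$. By Lemma 3(a) there are $h_j\in\Gamma$ such that, along a subsequence, $\rho^{2n_j}h_j\to\pi$ with $|\log\|\pi\|-s|\le C$. By Lemma 1 there are $f,f'\in\Gamma_0$ for which
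$$pf\pi f'p=\lim\gamma^{n_j}fh_jf'\gamma^{n_j}$$
has norm between $ce^s$ and $Ce^s$. This matrix belongs to $E$.

So the image of $E$ under $\log|\det_W|$ contains both signs. It is closed because $K$ is compact, and hence it is a group. Thus for each $a\in E$ there is $a'\in E$ with $aa'\in E\cap K$. The compact semigroup $E\cap K$ is a group, so $a^{-1}\in E$.

Suppose now that $\Gamma$ is bounded. The martingale $H(G_n)$ is bounded above, so it converges. An element of $\Gamma$ with spectral radius less than $1$ would have a power of norm less than $e^{-2\kappa-2}$. Then $H(G_n)$ would drop by $2$ over infinitely many blocks, which is impossible. So all spectral radii in $\overline\Gamma$ equal $1$. It follows that $p\in E\subset K$, and $E$ is again a group.

In both cases $p\in\overline\Gamma$. Therefore
$$pgp\in E\cup\{0\}\qquad\text{for all }g\in\Gamma.\tag{14}$$

### Step 3: the nonnegative cases

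Let $h\in\Gamma$ be proximal, with spectral radius $\rho_h$, and put $p_h=\lim\rho_h^{-n}h^n$. By Lemma 1, choose $f,f'\in\Gamma$ with $pfp_hf'p\ne0$. Then $pfh^nf'p=c_np$, where $c_n/\rho_h^n$ has a positive limit.

By (14), $(c_{n+1}/c_n)p\in E$ for large $n$, and so $\rho_hp\in E$. Aperiodicity now gives $E=(0,\infty)p$.

### Step 4: case (I)

Let $\mathfrak e$ be the Lie algebra of $E$. Take $g,h\in\Gamma$ with $pgp$ and $php$ invertible on $W$. By (14), for large $j$ both
$$a_j=(pgp)(p\gamma^{n_j}p)(php)\qquad\text{and}\qquad b_j=pg\gamma^{n_j}hp$$
belong to $E$. We have $b_j-a_j=pg\gamma^{n_j}(I-p)hp$. So (13) gives
$$a_j^{-1}b_j=I_W+(\rho'/\rho)^{n_j}\big(X(g,h)+o(1)\big),\qquad X(g,h):=(php)^{-1}(pgp)^{-1}\,pgqhp.$$
Raise this to the power $\lfloor s(\rho/\rho')^{n_j}\rfloor$ and let $j\to\infty$. We get $\exp(sX(g,h))\in E$ for every real $s$, so $X(g,h)\in\mathfrak e$.

The map $X$ is rational and $\mathfrak e$ is a linear space. By Zariski density, $X(g,h)\in\mathfrak e$ for all $g,h\in\mathbf G$ with $pgp$ and $php$ invertible on $W$.

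Apply Mostow's theorem to $\mathbf G$ and to the Zariski closure of $\langle\gamma\rangle$, which is commutative and reductive. For the resulting inner product, $\mathbf G^\top=\mathbf G$ and $\gamma$ commutes with $\gamma^\top$. Hence $p$ and $q$ are orthogonal projections.

By strong irreducibility, $\mathbf G^\circ$ acts irreducibly. So the conditions "$V:=qhp\ne0$" and "$U:=php$ is invertible on $W$" each define a nonempty Zariski open subset of $\mathbf G^\circ$. Choose $h$ satisfying both. Then
$$X(h^\top,h)=(U^\top U)^{-1}V^\top V\in\mathfrak e.$$
This operator is similar to a nonzero positive semidefinite symmetric operator. It is therefore diagonalizable, with real eigenvalues that are not all zero.

On the other hand, $\mathfrak e\subset\mathbb RI_W\oplus\operatorname{Lie}(K)$, so all eigenvalues of an element of $\mathfrak e$ have the same real part. Thus $X(h^\top,h)$ is a nonzero multiple of $I_W$, and $(0,\infty)p\subset E\subset\overline\Gamma$.

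This proves (R). Theorem B now follows from Theorems A and C. ∎

## 9. Sharpness

**Neither second moment can be lowered.** Let $d=1$, $A>0$, $B\ge1$ and $\mathbb E\log A=0$. Suppose an invariant Radon measure $m$ on $\mathbb R_+$ satisfies (1) with $0<c<\infty$. It is carried by $[1,\infty)$. Put
$$\varphi_t(x)=(t-\log x)^+,\qquad k(s)=\mathbb E(s-\log A)^+-s^+.$$
The function $k$ is continuous, nonnegative and monotone on each half-line, and $\int k=\frac12\mathbb E\log^2A$. Invariance gives
$$\int k(t-\log x)\,m(dx)=\int\mathbb E\big[\varphi_t(Ax)-\varphi_t(Ax+B)\big]\,m(dx).$$
Let $t\to\infty$. On the right use monotone convergence. On the left use (1), together with $\sup_Tm[T,T+1]<\infty$ if $k$ is integrable, and truncation of $k$ otherwise. We obtain the identity in $[0,\infty]$
$$\frac c2\,\mathbb E\log^2A=\int\mathbb E\log\Big(1+\frac B{Ax}\Big)\,m(dx).$$
By (1), the right side is finite exactly when $\mathbb E(\log^+(B/A))^2<\infty$.

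So (1) fails if $\log A$ is bounded and $\mathbb E\log^2B=\infty$. It also fails if $B=1$ and $\log A$ is bounded below with infinite variance. In both examples all logarithmic moments of order less than $2$ can be finite.

**Irreducibility cannot replace strong irreducibility.** Run two independent copies of a critical scalar recursion with invariant measure $m_1$, and swap the coordinates with probability $\frac12$ at each step. The linear part is irreducible and $\lambda_1=0$. The invariant measure $m_1\otimes m_1$ gives the ball of radius $z$ a mass of order $\log^2z$.
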